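\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Omr}{\Omega_X^{[1]}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\title[The Lipman--Zariski conjecture via pole orders]{The Lipman--Zariski conjecture in low genus \\ via pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipman--Zariski conjecture, surface singularities, reflexive differential forms}
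\subjclass[2020]{14B05, 14J17, 32S25, 13N15}

\begin{document}

\begin{abstract}
Bergner and Graf showed that a normal complex surface germ with free tangent sheaf is smooth if $p_g - g - b \le 2$.
We give a short proof, which compares the poles of a $1$-form on a resolution with those of its derivative.
It needs no Hodge-theoretic extension theorem, no lifting of vector fields and no previously known case of the Lipman--Zariski conjecture.
A little more linear algebra extends the theorem to $p_g - g - b \le 5$.
\end{abstract}

\maketitle

\section{Introduction}

According to the Lipman--Zariski conjecture, a complex variety $X$ should be smooth whenever its tangent sheaf $\sT_X$ is locally free.
Results of Lipman~\cite{Lip65}, Becker~\cite{Bec78} and Flenner~\cite{Fle88} reduce the question to germs of normal surfaces.
A recent preprint~\cite{OAI26}, which we do not use, announces a counterexample.
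This adds interest to the problem of how complicated a singularity with free tangent sheaf has to be.

Let $(X,0)$ be a normal surface germ, and let $f \colon Y \to X$ be a log resolution with reduced exceptional divisor $E$.
We write $p_g = \dim_\C (R^1 f_* \sO_Y)_0$ for the geometric genus, $g$ for the total genus of the components of $E$, and $b$ for the number of independent cycles in the dual graph of $E$.
None of these numbers depends on $f$.
Graf~\cite{Gra21} established the conjecture for $p_g - g - b \le 1$, and Bergner and Graf~\cite{BG20} raised the bound to two.
Our main aim is a simpler proof of their theorem.

\begin{thm}[Bergner--Graf] \label{main}
Let $(X,0)$ be a germ of a normal complex surface with $p_g - g - b \le 2$.
If $\sT_X$ is free, then $(X,0)$ is smooth.
\end{thm}

The same method gives a better bound, which to our knowledge is new.

\begin{thm}[Raising the bound to five] \label{five}
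Let $(X,0)$ be a germ of a normal complex surface with $p_g - g - b \le 5$.
If $\sT_X$ is free, then $(X,0)$ is smooth.
\end{thm}

Theorem~\ref{main} is proved in Sections~\ref{sec facts} and~\ref{sec main}.
Section~\ref{sec five} is needed only for Theorem~\ref{five}.

\subsection*{Comparison with the earlier proof}

As in~\cite{Gra21, BG20}, the starting point is the exterior derivative
\[ \dd \colon \; A \coloneqq \Omr / f_* \Omega_Y^1 \; \longrightarrow \; B \coloneqq \omega_X / f_* \omega_Y(E), \]
whose target has dimension $p_g - g - b$.
Those papers quote its injectivity from van Straten and Steenbrink~\cite[Cor.~1.4]{SvS85}, whose proof is Hodge-theoretic.
Bergner and Graf then construct a basis of $\Omr$ one member of which is mapped to zero.
This takes four successive normalizations, one of them iterative, and separate computations for two kinds of exceptional curves.
It also requires lifting vector fields to the functorial resolution, and it ends with a reduction to the log canonical case of the conjecture.

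We use the module structures of $A$ and $B$ instead.
The map $\dd$ is only $\C$-linear, but \emph{a function that annihilates $a \in A$ also annihilates $\dd a$}.
At a singular point with free tangent sheaf, $A$ needs two generators while $B$ is cyclic.
If $\dim B \le 2$, then $\dd$ is bijective and the maximal ideal annihilates $A$.
Hence it annihilates $B$, which is impossible for a cyclic module of dimension two.

Both the injectivity of $\dd$ and the statement about generators follow from one elementary result, Lemma~\ref{pole}, which we prove in full on an arbitrary log resolution.
From singularity theory we quote only the negative definiteness of $E$, the vanishing of vector fields at an isolated singular point, and the two classical theorems that compute $\dim B$.

\subsection*{Related work}

The dimension of $A$ is known as the irregularity of the singularity.
Wahl~\cite{Wah85} compared it with $p_g - g - b$ in his study of quasi-homogeneous Gorenstein singularities.
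The first step of Lemma~\ref{pole}, the vanishing of logarithmic residues, is well known; see~\cite[\S 1]{Wah85} and~\cite[\S 3]{GK14}.
The degree argument in its second step appears in dual form in work of Corr\^ea~\cite[Thm.~A]{Cor26}.
He shows that at a singular point, the foliation defined by any member of a basis of $\sT_X$ is generically transverse to some exceptional curve.
This is closely related to Claim~\ref{generators}, and so is the final part of Graf's proof of~\cite[Thm.~1.1]{Gra21}.
Both authors argue with lifted vector fields.
Finally, the second half of our proof of Claim~\ref{generators} reproves a case of the known fact that $X$ is smooth if $f_* \Omega_Y^1$ is locally free.
For this see~\cite[(1.6)]{SvS85} and~\cite{SS20}, where the statement is credited to Kersken.

\section{Notation and basic facts} \label{sec facts}

From now on, $(X,0)$ is a normal surface germ that is \emph{not smooth}, with local ring $(R, \mm)$.
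We shrink $X$ as needed and identify sheaves on $X$ with their stalks at $0$.
Dimensions are taken over $\C$.
Fix a resolution $f \colon Y \to X$ that is an isomorphism over $X \setminus \{0\}$ and for which $E = f^{-1}(0)$ is a simple normal crossings divisor.
Then $E$ is non-empty and connected, and its intersection matrix is negative definite~\cite{Mum61}.
The letters $P$ and $Q$ denote irreducible components of $E$.

Let $\Omr$ and $\omega_X$ be the modules of reflexive $1$-forms and $2$-forms, that is, of holomorphic forms on a punctured neighbourhood of $0$.
The module $\Omr$ is dual to $\sT_X$.
A reflexive form $\eta$ is meromorphic on $Y$, since its product with a suitable nonzero function comes from a K\"ahler form.
We write $\ord_P \eta$ for the least order along $P$ of its coefficients in local coordinates on $Y$.
We say that $\eta$ \emph{extends} if it is holomorphic on $Y$, or equivalently if $\ord_P \eta \ge 0$ for all $P$.
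For $h \in R$ we have
\begin{equation} \label{orders}
\begin{gathered}
\ord_P (h \eta) = \ord_P h + \ord_P \eta, \qquad
\ord_P (\eta \wedge \eta') \ge \ord_P \eta + \ord_P \eta', \\
\ord_P (\dd \eta) \ge \ord_P \eta - 1.
\end{gathered}
\end{equation}
In this language, $A$ is the $R$-module of reflexive $1$-forms modulo those that extend, and $B$ is the $R$-module of reflexive $2$-forms modulo those with $\ord_P \ge -1$ for all $P$.

The next two facts are standard and are also used in~\cite{BG20}.
We recall why they hold.

\begin{fct}[Derivations at a singular point] \label{derivations}
Every derivation $\delta \in \sT_X$ satisfies $\delta(R) \subset \mm$.
\end{fct}

Indeed, the local flow of $\delta$ preserves the singular locus $\{0\}$, so the derivative of any function along the flow vanishes at $0$.
See also~\cite[Thm.~5]{Sei67}.

\begin{fct}[The dimension of $B$] \label{dimension}
We have $\dim B = p_g - g - b$.
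\end{fct}

By duality, $\dim \omega_X / f_* \omega_Y = p_g$ \cite[Prop.~4.45(6)]{KM98}.
Grauert--Riemenschneider vanishing says that $R^1 f_* \omega_Y = 0$ \cite[Thm.~2.20.1]{Kol07}, so adjunction identifies $f_* \omega_Y(E) / f_* \omega_Y$ with $H^0(E, \omega_E)$.
The dimension of this space is the arithmetic genus $g + b$ of the connected nodal curve $E$.
Subtracting gives Fact~\ref{dimension}.

\begin{lem}[Differentiation makes some pole worse] \label{pole}
If $\alpha \in \Omr$ does not extend, then there is a component $P$ such that
\[ \ord_P (\dd \alpha) < \ord_P \alpha < 0. \]
\end{lem}

\begin{proof}
Let $D \ge 0$ be the smallest effective divisor supported on $E$ such that $\alpha$ is a section of $\Omega_Y^1(\log E) \otimes \sO_Y(D)$.

We first show that $D \ne 0$.
Otherwise $\alpha$ is logarithmic, and its residue along each compact curve $P$ is a constant $r_P$.
If $w_{P,i}$ are local equations for $P$ on an open cover $(U_i)$ of $Y$, then $\alpha - \sum_P r_P \, \dd \log w_{P,i}$ is holomorphic on $U_i$.
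So the cocycle $\sum_P r_P \, \dd \log (w_{P,i} / w_{P,j})$ is a coboundary, which means that $\sum_P r_P \, c_1(\sO_Y(P)) = 0$ in $H^1(Y, \Omega_Y^1)$.
Restricting to $Q$ gives $\sum_P r_P \, (P \cdot Q) = 0$ for every $Q$.
By negative definiteness all $r_P$ vanish.
Hence $\alpha$ extends, contrary to assumption.

Consequently $D^2 < 0$, and some component $P$ of $D$ satisfies $D \cdot P < 0$.
Let $k \ge 1$ be its multiplicity in $D$.
The residue map along $P$, twisted by $\sO_Y(D)$, sends $\alpha$ to a section of $\sO_Y(D)|_P$.
This line bundle has negative degree, so the section is zero.
In coordinates $z, w$ at a general point of $P = \{ w = 0 \}$, we therefore have
\[ \alpha = w^{-k} (u \, \dd w + v \, \dd z) \]
with $u, v$ holomorphic.
Here $w$ does not divide $v$, for otherwise $w^{k-1} \alpha$ would be logarithmic and $D$ could be replaced by $D - P$.
Thus $\ord_P \alpha = -k$, whereas
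\[ \dd \alpha = w^{-k-1} \big( {-k v} + w (\partial_w v - \partial_z u) \big) \, \dd w \wedge \dd z \]
has order exactly $-k-1$.
\end{proof}

\begin{cor}[Two extension criteria] \label{criteria}
A form $\alpha \in \Omr$ extends in each of the following cases.
\begin{enumerate}
\item \label{crit simple} The form $\dd \alpha$ has at most simple poles along $E$.
\item \label{crit wedge} We have $\dd \alpha = \alpha \wedge \vartheta$ for some $\vartheta \in \Omr$ that extends.
\end{enumerate}
In particular, the $\C$-linear map $\dd \colon A \to B$ is injective.
\end{cor}

\begin{proof}
For every $P$, we have $\ord_P (\dd \alpha) \ge -1$ in the first case and $\ord_P (\dd \alpha) \ge \ord_P \alpha$ in the second.
Either inequality rules out the conclusion of Lemma~\ref{pole}.
The map $\dd \colon A \to B$ is well defined because derivatives of holomorphic forms are holomorphic, and its injectivity is case~\eqref{crit simple}.
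\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec main}

Suppose that $\sT_X$ is free, the germ $(X,0)$ still being singular.
We have to show that $\dim B \ge 3$.
The module $\Omr$ is free of rank two.
The wedge product of a basis has no zeros on a punctured neighbourhood of $0$, so it generates $\omega_X$ by normality.
In particular, $B$ is a cyclic $R$-module.

\begin{clm} \label{generators}
Every $1$-form that extends lies in $\mm \Omr$.
Hence $\dim A / \mm A = 2$.
\end{clm}

\begin{proof}
Otherwise $\Omr$ has a basis $\alpha_1, \alpha_2$ in which $\alpha_2$ extends.
We can write $\dd \alpha_1 = \alpha_1 \wedge \rho \alpha_2$ with $\rho \in R$, so $\alpha_1$ extends as well by Corollary~\ref{criteria}\eqref{crit wedge}.

Fix any $P$, and choose $h \in \mm$ with $\mu \coloneqq \ord_P h$ minimal.
Since $\mu \ge 1$, we have $\ord_P (\dd h) = \mu - 1$.
On the other hand, $\dd h = \delta_1(h) \, \alpha_1 + \delta_2(h) \, \alpha_2$, where $\delta_1, \delta_2$ is the dual basis of $\sT_X$.
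The coefficients lie in $\mm$ by Fact~\ref{derivations}, and the $\alpha_i$ have no poles.
So $\ord_P (\dd h) \ge \mu$, a contradiction.
\end{proof}

\begin{clm} \label{annihilators}
If $h \in R$ and $a \in A$ satisfy $h a = 0$, then $h \, \dd a = 0$ in $B$.
\end{clm}

\begin{proof}
Let $\alpha$ represent $a$, so that $h \alpha$ extends.
By~\eqref{orders}, for every $P$ we have
\[ \ord_P (h \, \dd \alpha) \ge \ord_P h + \ord_P \alpha - 1 = \ord_P (h \alpha) - 1 \ge -1. \qedhere \]
\end{proof}

Now assume that $\dim B \le 2$.
Claim~\ref{generators} and the injectivity of $\dd$ give
\[ 2 = \dim A / \mm A \le \dim A \le \dim B \le 2. \]
Hence $\mm A = 0$, and $B = \dd A$ has dimension two.
By Claim~\ref{annihilators}, $\mm B = 0$.
But a cyclic module annihilated by $\mm$ has dimension at most one.
This contradiction, together with Fact~\ref{dimension}, proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{five}} \label{sec five}

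We continue to suppose that $(X,0)$ is singular and $\sT_X$ is free, and we show that $\dim B \ge 6$.
Claims~\ref{generators} and~\ref{annihilators} remain available, as their proofs used no bound on $\dim B$.

\begin{clm} \label{not onto}
We have $\dd \Omr \subset \mm \, \omega_X$.
Hence $\dim B \ge \dim A + 1$.
\end{clm}

\begin{proof}
If $\dd \alpha \notin \mm \, \omega_X$, then $\dd \alpha$ generates $\omega_X$.
Let $a \in A$ be the class of $\alpha$.
By Claim~\ref{annihilators}, the rule $h a \mapsto h \, \dd a$ defines a surjection $R a \to B$.
Thus $\dim R a \ge \dim B \ge \dim A$, and $A = R a$ is cyclic.
This contradicts Claim~\ref{generators}.

So $\dd$ embeds the nonzero space $A$ into $\mm B$, and $\mm B \ne B$ by Nakayama's lemma.
\end{proof}

\begin{clm} \label{three}
We have $\dim \mm A \ge 3$.
\end{clm}

\begin{proof}
Let $\alpha_1, \alpha_2$ be a basis of $\Omr$, and set $V = \C \alpha_1 \oplus \C \alpha_2$.
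Given $\varphi \in \End_\C(V)$, write $\dd (\varphi(\alpha_i)) = \rho_i \, \alpha_1 \wedge \alpha_2$ and put $\vartheta_\varphi \coloneqq \rho_1 \alpha_2 - \rho_2 \alpha_1$.
Then
\[ \dd (\varphi(\alpha)) = \alpha \wedge \vartheta_\varphi \qquad \text{for all } \alpha \in V, \]
because both sides are $\C$-linear in $\alpha$ and agree on the basis.
By Claim~\ref{not onto} the $\rho_i$ lie in $\mm$, so $\varphi \mapsto \vartheta_\varphi$ induces a linear map $\End_\C(V) \to \mm A$.
It suffices to show that its kernel has dimension at most one.

Let $\varphi$ be in the kernel, so that $\vartheta_\varphi$ extends.
If $\varphi$ had an eigenvector $\alpha$ with eigenvalue $\lambda \ne 0$, we would get $\dd \alpha = \alpha \wedge \lambda^{-1} \vartheta_\varphi$.
Then $\alpha$ would extend by Corollary~\ref{criteria}\eqref{crit wedge}, which Claim~\ref{generators} forbids.
So the kernel consists of nilpotent endomorphisms.
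These are the matrices $\left( \begin{smallmatrix} x & y \\ z & -x \end{smallmatrix} \right)$ with $x^2 + yz = 0$.
Since a smooth conic contains no line, this cone contains no two-dimensional linear subspace.
\end{proof}

Combining Fact~\ref{dimension} with Claims~\ref{not onto}, \ref{generators} and~\ref{three}, we obtain
\[ p_g - g - b = \dim B \ge 1 + \dim A / \mm A + \dim \mm A \ge 1 + 2 + 3 = 6. \]
This proves Theorem~\ref{five}. \qed

\begin{rem}
Bergner and Graf apply Theorem~\ref{main} to compact complex surfaces $S$ with locally free tangent sheaf and two generically independent twisted vector fields.
They show that $S$ is smooth if $h^0(S, \omega_S) \le 2$, and they remark that a larger bound in the local theorem yields the same bound here~\cite[\S 1]{BG20}.
By their remark and Theorem~\ref{five}, the condition $h^0(S, \omega_S) \le 5$ suffices.
\end{rem}

\begin{thebibliography}{Mum61}

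\bibitem[Bec78]{Bec78}
J.~Becker, \emph{Higher derivations and integral closure}, Amer. J. Math. \textbf{100} (1978), 495--521.

\bibitem[BG20]{BG20}
H.~Bergner and P.~Graf, \emph{The Lipman--Zariski conjecture in genus one higher}, Forum Math. Sigma \textbf{8} (2020), e21; arXiv:1901.06009.

\bibitem[Cor26]{Cor26}
M.~Corr\^ea, \emph{Foliations and free tangent sheaves}, preprint (2026), arXiv:2611.41117.

\bibitem[Fle88]{Fle88}
H.~Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. \textbf{94} (1988), 317--326.

\bibitem[Gra21]{Gra21}
P.~Graf, \emph{The Lipman--Zariski conjecture in low genus}, Int. Math. Res. Not. IMRN (2021); arXiv:1801.05753.

\bibitem[GK14]{GK14}
P.~Graf and S.~J. Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014), 815--830.

\bibitem[Kol07]{Kol07}
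J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud., vol.~166, Princeton University Press, 2007.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem[Lip65]{Lip65}
J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem[Mum61]{Mum61}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9} (1961), 5--22.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[SS20]{SS20}
H.~Samuelsson Kalm and M.~Sera, \emph{A smoothness criterion for complex spaces in terms of differential forms}, Math. Scand. \textbf{126} (2020), 221--228.

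\bibitem[Sei67]{Sei67}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[SvS85]{SvS85}
D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

\bibitem[Wah85]{Wah85}
J.~M. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\end{thebibliography}

\end{document}
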